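# How much of a message survives in a noisy pattern-forming medium?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coullet, Toniolo and Tresser argued that a pattern-forming medium can store a positive number of bits per unit volume in a way that resists small bounded noise. They left open a theory that includes the noise and applies beyond dimension one. We give such a theory for their Swift–Hohenberg equation, at all parameter values in dimensions $\delta\le3$, and for their reaction–diffusion system with a fast inhibitor in every dimension. For any positive noise amplitude, the density of information that can be guaranteed to survive for a time $t$ in a large medium is $O(t^{-1}\log t)$. A periodic box of side $L$ keeps at most $O(L^{\delta-1}\log L)$ bits forever. For bistable media on a line, both bounds are optimal up to the logarithm.

**A medium that supports localized structures can have a number of stable states that grows exponentially with its volume, and each of them looks like a possible message. We show that, in the worst case, almost all of this information is lost under arbitrarily weak noise. Translating a pattern slowly takes almost no force, so a weak forcing can act as a conveyor belt, creating pattern on one plane and destroying it on another. To survive, the message has to travel against the belt. In a medium with a Lyapunov function every signal that does so costs energy, and the belt supplies too little. The amount of permanent information is therefore bounded, up to a logarithm, by the cross-section of the sample. No choice of code, substrate or reading device avoids this bound.**

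## I. Introduction

Spots in optical cavities and chemical reactors can be switched on and off individually, which makes them candidates for bits. Coullet, Riera and Tresser [2] proposed a storage scheme based on the coexistence of a homogeneous and a cellular state. Coullet, Toniolo and Tresser [1] then measured its capacity by entropies per unit volume. Their models, with the noise $\xi$ written explicitly, are

$$\partial_tu=-V'(u)-\nu\Delta u-\Delta^2u+\xi \tag{1}$$

and

$$\partial_tu=-V'(u)-v+D_u\Delta u+\xi_1,\qquad \partial_tv=-\gamma v+cu+D_v\Delta v+\xi_2, \tag{2}$$

where $V=-\mu u^2/2+u^4/4-\eta u$. We work on the torus $\mathbb T=(\mathbb R/L\mathbb Z)^\delta$, in either of two settings:

- equation (1), with arbitrary $\mu,\nu,\eta$ and $\delta\le3$;
- system (2), with arbitrary $\mu,\eta$ and $\delta$, with $D_u,D_v,\gamma>0$ and $|c|\le\gamma^2$.

In [1], the information that is stably storable in the long term is measured by an *efficient entropy*. A symbolic argument in dimension one gives it the value of one bit per cell in the "decomposable" parameter range, or a fixed fraction of a bit when only a sublattice carries data. A planar simulation with bounded noise supports the view that a cellular substrate locks the message in place. The authors point out that their treatment of noise is qualitative.

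Large families of stable multi-pulse states are known rigorously on the line [3,4], and [5] surveys the later work on localized patterns. The upper bounds available for extended dissipative equations count states at finite resolution and are proportional to the volume [6,7]. Gradient structure is known to restrict recurrence [8] and to force zero space-time entropy [7]. These facts do not limit a static memory, whose space-time entropy is already zero. Drift of unpinned pulses is a recognized obstacle to constructing space-time chaos, overcome in [9] by spatial forcing and in [10] by selecting trajectories.

The closest storage result we know is that of Goldfeld, Bresler and Polyanskiy [11]. They show that the zero-temperature Ising model on an $L\times L$ grid keeps on the order of $L$ bits forever. In that model the absorbing states are explicit, whereas the stable states of (1) and (2) are not. Recent bounds on positional information [12] and on actively repaired bits [13] concern different quantities. Mixing theorems for equations with bounded noise [14] assume controllability to a single state, which fails for a bistable medium with weak noise.

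We prove here that the density of permanent information is zero, without classifying the stationary states. We know of no earlier subextensive bound for (1) or (2), even for $\delta=1$.

## II. Measuring durable information

Write $U=u$ for (1) and $U=(u,v)$ for (2). A *state* is a continuous function on $\mathbb T$, and $\|\cdot\|$ is the supremum norm over space and components. A *$\sigma$-trajectory* is a mild solution whose noise is measurable and satisfies $|\xi|\le\sigma$. All 1-trajectories end up in a ball $\mathcal B=\{\|U\|\le M\}$, with $M$ independent of $L$ (Lemma 1).

Following Shannon's zero-error point of view [15], call two states *confusable at time $t$* if $\sigma$-trajectories starting from them can coincide at time $t$. Define

$$I(L,\sigma,t)=\log_2\big(\text{largest number of pairwise non-confusable states in }\mathcal B\big).$$

The writer may use any states, stationary or not, and the reader sees the whole field with infinite precision. The quantity $I$ is nonincreasing in $t$, and we denote its limit by $I(L,\sigma,\infty)$.

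Constants $C$ and $K$ may depend on the equation, on $\delta$ and on the exponent $\varepsilon$ below. They never depend on $L$, $L_0$, $\sigma$ or the initial state in $\mathcal B$.

**Theorem 1.** *For every $\varepsilon>0$ there is a constant $K$ with the following property. Let $0<\sigma\le1$ and $L_0\ge2$, with $L/L_0$ a positive integer. Then there are a time $T\le K\sigma^{-1-\varepsilon}L_0$ and a finite set $Z$ of states, with*

$$\log_2|Z|\le B:=K\sigma^{-2-\varepsilon}\,L^\delta\,\frac{\log L_0}{L_0}, \tag{3}$$

*such that every state of $\mathcal B$ is carried by some $\sigma$-trajectory exactly onto an element of $Z$ at time $T$.*

Two states sent to the same element of $Z$ are confusable, so $I(L,\sigma,t)\le B$ for $t\ge T$. Put $r=\min(L,\sigma^{1+\varepsilon}t/K)$ and take $L_0=L/\lceil L/r\rceil$. Whenever $r\ge4$, this gives

$$\frac{I(L,\sigma,t)}{L^\delta}\le 2K\sigma^{-2-\varepsilon}\,\frac{\log r}{r}. \tag{4}$$

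The choice $L_0=L$ gives the area law

$$I(L,\sigma,\infty)\le K\sigma^{-2-\varepsilon}L^{\delta-1}\log L. \tag{5}$$

Thus the permanent information per unit volume vanishes for every $\sigma>0$. It still vanishes if the noise decreases with the size of the sample as $\sigma=L^{-\zeta}$, for any $0<\zeta<1/2$.

Tolerating errors does not help.

**Corollary.** *Encode $n$-bit words by states of $\mathcal B$ in any way, and decode at time $T$ in any way. For $0<\zeta<1/2$, the fraction of words that are decoded with at most $(\frac12-\zeta)n$ wrong bits under every noise of amplitude $\sigma$ is at most $2^Be^{-2\zeta^2n}$.*

*Proof.* Such a word lies within Hamming distance $(\frac12-\zeta)n$ of the decoding of an element of $Z$. By Hoeffding's inequality, each of these Hamming balls contains at most $2^ne^{-2\zeta^2n}$ words. ∎

In [1] a state is called *forbidden* if a mild perturbation can erase an unbounded amount of its data. Suppose sustained noise of arbitrarily small amplitude counts as mild. Then, in any code of positive density, all but an exponentially small fraction of the states are forbidden. This includes the sublattice codes of the decomposable range.

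In dimension one, the dependence of (4) and (5) on $t$ and $L$ is optimal up to the logarithm.

**Proposition.** *Suppose the medium has two linearly stable homogeneous states, as (1) does for $\eta=0$ and $8\mu>\nu^2$. There is $\sigma_0>0$ such that, for $\sigma\le\sigma_0$, $t\ge1$ and $L\ge2$,*

$$I(L,\sigma,t)\ge C^{-1}\big(L/\min(t,L)\big)^\delta .$$

The area law also holds for random noise of the kind used in simulations. *Pixel noise of grain $g$*, with $L/g$ an integer, is constant on each cube of a space-time grid of mesh $g$. Its values, over all cubes and components, are independent and uniform in $[-\sigma,\sigma]$.

**Theorem 2.** *Given $0<\sigma\le1$ and $\rho>0$, there is $g_0>0$, independent of $L\ge2$, such that the following holds for pixel noise of grain $g\le g_0$. Let $Z$ be the set of Theorem 1 for amplitude $\sigma/2$ and $L_0=L$. From every initial state, the solution almost surely comes within distance $\rho$ of $Z$ at arbitrarily large times.*

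Suppose messages are read off from sets of states that are pairwise more than $2\rho$ apart. By Theorem 2, at most $|Z|$ of these sets can retain a trajectory forever with positive probability.

Several ideas in the proof of Theorem 1 come from other fields. Flushing a domain by transport appears in Coron's work on the control of fluids [16]. Splitting an energy into convex and concave parts is a device of numerical analysis [17]. Updating a signal only when its error exceeds a threshold is event-based sampling [18], and bounding the number of updates by an energy is familiar from Hopfield networks [19]. Choosing a section crossed by few signals is Hennie's crossing-sequence argument for Turing machines [20]. Our contribution is to combine them, so that a small forcing turns the equation into a moving automaton that has finite range and still dissipates energy.

## III. Forced dissipative media: the estimates

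**Lemma 1.** *There is $M\ge1$ such that every 1-trajectory with $\|U(0)\|\le M_0$ is global, is bounded in terms of $M_0$, and satisfies $\|U(t)\|\le M$ for $t\ge t_0(M_0)$. These bounds are independent of $L$.*

*Proof.* For (1), regard $u$ as a periodic function on $\mathbb R^\delta$. Put $\omega(x)=\exp(-\sqrt{1+|x-y|^2})$, $X=\int\omega u^2$ and $Y=\int\omega(\Delta u)^2$. We have $|\nabla\omega|+|\Delta\omega|\le C\omega$, and integration by parts gives $\int\omega|\nabla u|^2\le\sqrt{XY}+CX$. Multiplying (1) by $\omega u$ and using Young's inequality, we obtain

$$X'\le-Y+C(1+X)-2\int\omega u^4\le C-X^2/C .$$

So $X$ is bounded in terms of $M_0$, and $X\le C$ for $t\ge1$, uniformly in $y$.

The uniformly local $L^1$ norm of $V'(u)$ is then at most $C(1+\|u\|)$. For times up to 1, the semigroup of $-\Delta^2-\nu\Delta$ maps uniformly local $L^1$ into $L^\infty$ with norm at most $Ct^{-\delta/4}$. Hence, for $1\le t_1<t\le t_1+1$,

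$$\|u(t)\|\le C(t-t_1)^{-\delta/4}+C\int_{t_1}^t(t-t')^{-\delta/4}\big(1+\|u(t')\|\big)\,dt' .$$

Since $\delta<4$, the singular Gronwall inequality [21] excludes blow-up and bounds $\|u(t_1+1)\|$. On $[0,2]$ the same argument applies, with first term $CM_0$ and constants depending on $M_0$.

For (2), let $X=\|u\|$ and $Y=\|v\|$. The maximum principle gives, for upper Dini derivatives,

$$X'\le\mu X-X^3+Y+|\eta|+1,\qquad Y'\le-\gamma Y+|c|X+1 .$$

Therefore $(X+2Y/\gamma)'\le C-(X+2Y/\gamma)/C$. ∎

**Splitting the equation.** Choose $a$ so large that $N(u)=au-V'(u)$ satisfies

$$1\le N'\le\Lambda\quad\text{on }[-M-1,M+1]$$

for some $\Lambda$. Both models take the form

$$\partial_tU=\mathcal LU+N(u)\mathbf e+\xi .$$

For (1), $\mathbf e=1$ and $\mathcal L=-(\Delta^2+\nu\Delta+a)$. For (2), $\mathbf e=(1,0)$ and

$$\mathcal LU=(D_u\Delta u-au-v,\ D_v\Delta v-\gamma v+cu).$$

Let $2p$ be the order of $\mathcal L$. For $a$ large and some $\alpha>0$, the kernel $G_t$ of $e^{t\mathcal L}$ on $\mathbb R^\delta$ satisfies

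$$\int|\nabla^jG_t(x)|\,e^{\alpha|x|}\,dx\le C\big(1+t^{-j/(2p)}\big)e^{-2\alpha t},\qquad 0\le j\le2p-1. \tag{6}$$

For (1), this is the usual parabolic kernel bound multiplied by $e^{-at}$. For (2), the kernel is dominated by that of the cooperative system with reaction matrix $\begin{pmatrix}-a&1\\ |c|&-\gamma\end{pmatrix}$, which is stable when $a\gamma>|c|$. The derivative bound then follows from Duhamel's formula.

Starting from a state of $\mathcal B$, we first apply no noise for a time $t_0(M)+2$, and then reset the clock to zero. Whatever noise of amplitude at most 1 is applied afterwards, Lemma 1 and (6) give

$$\|U(t)\|\le M,\qquad\|U(t)\|_{C^{2p-1}}\le M_1\qquad(t\ge-1), \tag{7}$$

with a constant $M_1\ge1$. We use this clock until the end of Section IV.

**The velocity field.** For a small speed $s>0$, put

$$z(x)=\operatorname{dist}(x_1,L_0\mathbb Z),\qquad\beta=s\,\partial_1z=\pm s .$$

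The planes $z=0$ are sources and the planes $z=L_0/2$ are sinks. They cut $\mathbb T$ into slabs, and their total area is

$$\Sigma=2L^\delta/L_0 .$$

We shall use the linear equation

$$\partial_tU+\beta\,\partial_1U=\mathcal LU+f. \tag{8}$$

Let $\omega=1$ or $\omega=e^{-\alpha\operatorname{dist}(\cdot,y)}$, and set $\|U\|_\omega=\sup\omega\,(|U|+|\nabla U|)$. For $s$ below a fixed constant, (8) is uniquely solvable in $C^1$ for bounded $f$, and

$$\|U(t)\|_\omega\le Ce^{-\alpha(t-t_1)}\|U(t_1)\|_\omega+C\sup_{[t_1,t]}\|\omega f\|. \tag{9}$$

To see this, treat $\beta\partial_1U$ as a source in Duhamel's formula. By (6), the resulting operator has norm at most $Cs$, both for $\sup_t\|U\|_\omega$ and for $\sup_te^{\alpha(t-t_1)}\|U\|_\omega$. A Neumann series in the first norm handles $f$, and one in the second norm handles the initial datum.

**The energy.** Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to $L^2(\mathbb T)$. For (1), put $S(U)=-\frac12\langle u,\mathcal Lu\rangle$. For (2), put $\Gamma=\gamma-D_v\Delta$, $\psi=v-c\Gamma^{-1}u$, and

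$$S(U)=\tfrac12\big\langle u,(a-D_u\Delta+c\Gamma^{-1})u\big\rangle+\tfrac1{2\gamma}\|\psi\|_2^2 .$$

**Lemma 2.** *Let $U\in H^{2p}$ satisfy $\|U\|_{C^{2p-1}}\le M_1$, and let $q\in L^2$. Put $W=\mathcal LU+q\mathbf e$, with first component $W_1$. Then $|S(U)|\le CL^\delta$, and*

$$S'(U)W\le\langle q,W_1\rangle,\qquad\big|S'(U)[\beta\partial_1U]\big|\le Cs\Sigma .$$

*Proof.* The bound on $S$ follows by integration by parts.

For (1), $S'(U)W-\langle q,W\rangle=-\|W\|_2^2$. For (2), we have $W_1=-(a-D_u\Delta+c\Gamma^{-1})u-\psi+q$ and $W_2=-\Gamma\psi$. Therefore

$$\begin{aligned}S'(U)W-\langle q,W_1\rangle&=-\|W_1\|_2^2-\langle\psi,W_1\rangle-\tfrac c\gamma\langle\psi,\Gamma^{-1}W_1\rangle-\tfrac1\gamma\langle\psi,\Gamma\psi\rangle\\&\le-\|W_1\|_2^2+\big(1+|c|\gamma^{-2}\big)\|\psi\|_2\|W_1\|_2-\|\psi\|_2^2\le0 .\end{aligned}$$

The last estimate of the lemma expresses translation invariance. The local terms of $S'(U)\cdot\partial_1U$ are divergences. This is clear for $u\partial_1u$ and $v\partial_1v$, and

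$$\partial_1u\,\Delta u=\operatorname{div}(\partial_1u\nabla u)-\tfrac12\partial_1|\nabla u|^2,$$

$$\partial_1u\,\Delta^2u=\operatorname{div}(\partial_1u\,\nabla\Delta u-\Delta u\,\nabla\partial_1u)+\tfrac12\partial_1(\Delta u)^2 .$$

Since $\beta$ is constant in each slab, these terms contribute only boundary integrals, of total size $O(s\Sigma)$.

For (2) there remains a self-adjoint convolution operator $\mathcal K$, built from $\Gamma^{-1}$ and $\Gamma^{-2}$. Its kernel is integrable and has a finite first moment. Since $\|\beta(\cdot-y)-\beta\|_{L^1}\le2s\Sigma|y|$, we get $\|\mathcal K(\beta U)-\beta\mathcal KU\|_{L^1}\le Cs\Sigma$. Integrating by parts in each slab,

$$\langle\beta\partial_1U,\mathcal KU\rangle=-\langle\mathcal K(\beta U),\partial_1U\rangle+O(s\Sigma)=-\langle\beta\partial_1U,\mathcal KU\rangle+O(s\Sigma).$$

So this term is $O(s\Sigma)$ as well. ∎

The noise may be rough, but the solution differs from a smooth function by only a small fraction of $\sigma$.

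**Lemma 3.** *Fix an integer $m\ge2$ and $\kappa\in(0,1/2)$, and put $\theta=\kappa\sigma$. There is $C_*=C_*(m,\kappa)\ge1$ such that, if $h\le\sigma^{1/m}/C_*$ and $\tau\le\sigma/C_*$, every $\sigma$-trajectory satisfies the following for $t\ge0$.*

*(a) On every cube of side $h$, the function $u(t,\cdot)$ is within $2\theta$ of a polynomial of degree less than $m$.*

*(b) If $0\le t'-t\le\tau$ and $|x'-x|\le\tau$, then $|u(t',x')-u(t,x)|\le3\theta$.*

*Proof.* Let $\varphi$ be the first component of the noiseless solution issued from $U(t-r_0)$ at time $t-r_0$, where $r_0\le1/2$. Both solutions obey (7). Gronwall's inequality gives $|u-\varphi|\le Cr_0\sigma$ up to time $t+r_0$. Fix $r_0=r_0(\kappa)$ so that this is at most $\theta$.

On $[t,t+r_0]$, parabolic smoothing bounds $\partial_t\varphi$ and the space derivatives of $\varphi$ up to order $m$, independently of $\sigma$. Taylor's formula for $\varphi$ gives (a), and its Lipschitz bound gives (b). ∎

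## IV. Erasing a message: the conveyor

We now prove Theorem 1. We may assume that $\sigma$ is below a fixed small constant, since a weaker noise is also admissible.

**Scales.** Fix an integer $m\ge2$ with $m>\delta/\varepsilon$. Write $|\cdot|_2$ for the root mean square over a cube. Choose $A\ge1$ such that $\sup|P|\le A|P|_2$ on a cube, for all polynomials $P$ of degree less than $m$. Set

$$\theta=\frac{\sigma}{100A\Lambda^2},\qquad s=\frac{\sigma}{5M_1}.$$

Choose $h\asymp\sigma^{1/m}$ and then $\tau\asymp\sigma$, as allowed by Lemma 3, so that $L/h$ and $h/(s\tau)$ are integers. The times $t_k=k\tau$, $k\ge0$, are called *ticks*. Choose $R\asymp\log(1/\sigma)$, with $R\ge2$, so large that the two errors $Ce^{-\alpha R}$ occurring below are at most $\theta$.

Consider the polynomials of degree less than $m$ that are bounded by $M+1$ on the unit cube. Fix an ordered finite subset $\mathcal D$ that is $\theta$-dense among them in the supremum norm, with $|\mathcal D|\le\sigma^{-C}$. We transfer $\mathcal D$ to any cube of side $h$ by translation and scaling. None of these choices depends on the initial state.

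**Moving cells.** Divide the transverse torus into cubes $Q'$ of side $h$; for $\delta=1$ there is no transverse factor. In each slab, $z$ is an affine function of $x_1$. Let $\bar z$ be its affine extension. To the slab, a cube $Q'$ and an integer $j$ we attach a *cell of generation $j$*, namely the moving cube

$$\{st-(j+1)h<\bar z\le st-jh\}\times Q' .$$

Its *active part* is its intersection with its own slab. At each time, the active parts tile $\mathbb T$ up to a null set. Each generation has $\Sigma h^{1-\delta}$ cells.

A cell is *alive* when $jh\le st<(j+1)h+L_0/2$. It is *complete* when $(j+1)h\le st\le jh+L_0/2$, that is, when the whole cube is active. Births occur at ticks. A cell is alive but incomplete at no more than $2h/(s\tau)\le C\sigma^{-2}$ ticks.

Define the label

$$\ell(t,x)=st-z(x).$$

A point in the active part of a cell of generation $j$ has $jh\le\ell<(j+1)h$. The function $\ell$ is 1-Lipschitz in each of $t$ and $x$. In particular, $\ell\ge jh-2$ on the whole cube of a living cell of generation $j$.

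**The forcing.** Every living cell carries a polynomial from $\mathcal D$, which moves rigidly with it and can change only at ticks. Let $w(t,x)$ equal this polynomial on the active part of each cell. We let $U$ evolve by

$$\partial_tU+\beta\partial_1U=\mathcal LU+N(w)\mathbf e. \tag{10}$$

This is the original equation with the noise

$$\xi=\big(N(w)-N(u)\big)\mathbf e-\beta\partial_1U. \tag{11}$$

At the tick $t_k$, each living cell performs three operations. Let $y$ be its center.

1. It forms an estimate $\tilde u$ of $u(t_k,\cdot)$. If $t_k<R$, it takes $\tilde u=u(t_k,\cdot)$. Otherwise it solves (8) on $[t_k-R,t_k]$, with zero initial datum and source $f=\mathbf 1_{\{\operatorname{dist}(x,y)\le R\}}N(w)\mathbf e$, and takes the first component at time $t_k$.
2. It selects the first $P^*\in\mathcal D$ that minimizes $\sup|P^*-\tilde u|$ over its whole cube.
3. If it is newborn, or if $k=0$, it adopts $P^*$. Otherwise it replaces its current polynomial $P$ by $P^*$ exactly when $|P-P^*|_2>11\Lambda\theta$.

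Each adoption or replacement is an *event*. The first operation makes every decision after time $R$ depend only on the nearby recent values of $w$.

**Lemma 4.** *The noise (11) satisfies $|\xi|\le2\sigma/5$ at all times. At every tick, $\sup|P^*-u|\le5\theta$ on the cube of every living cell.*

*Proof.* Suppose that $U$ is a $\sigma$-trajectory up to time $t_k$. If $t_k\ge R$, apply (9), with the weight centered at $y$, to the difference between $U$ and the solution used in operation 1. Together with (7), this gives $|u-\tilde u|\le Ce^{-\alpha R}\le\theta$ on the cube. For $t_k<R$ the difference is zero.

By Lemma 3(a), some element of $\mathcal D$ is within $3\theta$ of $u$. Hence $P^*$ is within $4\theta$ of $\tilde u$ and within $5\theta$ of $u$. The polynomial $P$ held after operation 3 therefore satisfies $\sup|P-u|\le(11A\Lambda+5)\theta$.

For $t\in[t_k,t_{k+1}]$, consider

$$H(t)=\max_{\text{cells alive at }t_k}\ \sup_{\text{cube}}|N(P)-N(u)|+s\|\partial_1U\| .$$

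This function is continuous, and it dominates $|\xi|$ until the next tick. At $t_k$, and for as long as $H$ has stayed at most $\sigma$, both (7) and Lemma 3(b) apply. They give $|P-u|\le19A\Lambda\theta$, and so

$$H\le19A\Lambda^2\theta+sM_1\le2\sigma/5 .$$

By continuity, $H$ cannot reach $\sigma$. Induction on $k$ completes the proof. ∎

**Counting events.** Let $b=\lceil(2R+2)/h\rceil$ and $J=\lceil L_0/(bh)\rceil$. For $0\le i<J$, *band $i$* consists of the cells of generations $ib\le j<(i+1)b$. Put

$$T_1=\frac{Jbh+L_0/2}{s},\qquad T_2=T_1+R+1 .$$

Since $bh\asymp R$, we have

$$L_0+sT_2\le CJR. \tag{12}$$

**Lemma 5.** *Some band has at most $E=\lceil CR\,\Sigma\,h^{-\delta}\sigma^{-2}\rceil$ events during $[0,T_2]$.*

*Proof.* By (12), at most $CJR\Sigma h^{-\delta}$ cells are alive at some time in $[0,T_2]$. Let $E_0$ count all adoptions, together with the replacements in incomplete cells. Then

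$$E_0\le CJR\,\Sigma\,h^{-\delta}\sigma^{-2}.$$

It remains to bound the number $E_1$ of replacements in complete cells.

Let $\Psi'=N$, and put $D(u,w)=\Psi(u)-\Psi(w)-N(w)(u-w)$. The bounds on $N'$ give

$$\tfrac12(u-w)^2\le D(u,w)\le\tfrac\Lambda2(u-w)^2 .$$

With $q=N(w)$, define

$$\mathcal E=S(U)-\int\Psi(u)+\int D(u,w)=S(U)-\langle q,u\rangle+\int\big(wN(w)-\Psi(w)\big).$$

By (7), $|\mathcal E|\le CL^\delta\le CL_0\Sigma$.

*Between ticks* we use the second expression. The source in the equation for $U$ is bounded, so $U\in L^2_tH^{2p}\cap H^1_tL^2$ on bounded time intervals. Hence $S(U)$ is absolutely continuous. We have $\partial_tU=W-\beta\partial_1U$, with $W$ as in Lemma 2. In each slab $w$ is translated with velocity $\beta$, so

$$\frac d{dt}\langle q,u\rangle=\langle q,W_1\rangle+O(s\Sigma),\qquad\frac d{dt}\int\big(wN(w)-\Psi(w)\big)=O(s\Sigma).$$

The error terms are the fluxes through the sources and sinks. Lemma 2 now gives $\mathcal E'\le Cs\Sigma$.

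*At a tick* we use the first expression, in which only $\int D$ changes. After a replacement, Lemma 4 shows that the cell contributes at most $\frac{25}2\Lambda\theta^2h^\delta$ to $\int D$. So a replacement in an incomplete cell raises $\mathcal E$ by at most this amount. A birth does not change $\mathcal E$, because the active part is then empty.

Before a replacement in a complete cell, we have

$$|P-u|_2\ge11\Lambda\theta-5\theta\ge6\Lambda\theta,$$

so the cell contributes at least $18\Lambda^2\theta^2h^\delta$. The replacement therefore lowers $\mathcal E$ by at least $5\theta^2h^\delta$.

Adding all the changes of $\mathcal E$, we find

$$5\theta^2h^\delta E_1\le C(L_0+sT_2)\Sigma+13\Lambda\theta^2h^\delta E_0 .$$

By (12), $E_0+E_1\le CJR\Sigma h^{-\delta}\sigma^{-2}$. The $J$ bands are disjoint, so one of them has at most a fraction $1/J$ of these events. ∎

**One band determines the future.** The *record* of a band is the set of triples (cell, tick, new polynomial) describing its events up to time $T_2$.

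**Lemma 6.** *The index $i$ and the record of band $i$ determine $w$ on $[T_1,T_2]\times\mathbb T$.*

*Proof.* We show, by induction on the ticks, that they determine the polynomials of all cells of generation at least $ib$. For the cells of band $i$, this is the content of the record.

Consider a cell of generation $j\ge(i+1)b$ that is alive at $t_k$. Then $t_k\ge bh/s\ge R$. Its decision therefore depends only on its previous polynomial, if it has one, and on $w(t,x)$ for $t_k-R\le t<t_k$ and $\operatorname{dist}(x,y)\le R$. At all these points,

$$\ell(t,x)\ge jh-2-2R\ge(j-b)h\ge ibh .$$

They belong to cells of generation at least $ib$, whose earlier polynomials are known by the induction hypothesis. This closes the induction.

For $t\ge T_1$ we have $\ell\ge Jbh$ everywhere, so the cells just determined cover the torus. ∎

**Exact merging.** Let $\hat U$ solve (10) on $[T_1,T_2]$ with the same $w$ and with $\hat U(T_1)=0$. By Lemma 6, $\hat U(T_2)$ is a function of the index and the record of the band given by Lemma 5.

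The difference $Y=U-\hat U$ solves (8) with $f=0$. By (9) with $\omega=1$,

$$|Y|+|\nabla Y|\le Ce^{-\alpha R}\le\theta\quad\text{on }[T_2-1,T_2].$$

On this last interval, keep $w$ as constructed and replace $U$ by $U^\sharp=\hat U+(T_2-t)Y$. Then $U^\sharp$ agrees with $U$ at $T_2-1$ and with $\hat U$ at $T_2$. It solves the original equation with the noise

$$\xi^\sharp=\big(N(w)-N(u^\sharp)\big)\mathbf e-\beta\partial_1U^\sharp-Y,$$

and $|\xi^\sharp|\le2\sigma/5+(\Lambda+2)\theta<\sigma$.

Let $Z$ be the set of all states $\hat U(T_2)$ obtained as the initial state ranges over $\mathcal B$. Including the initial wait, the elapsed time is

$$T\le C(L_0+R)/\sigma\le K\sigma^{-1-\varepsilon}L_0 .$$

**The size of $Z$.** A band has $b\Sigma h^{1-\delta}\le E$ cells, after enlarging the constant in $E$ if necessary. Its record is thus a subset, with at most $E$ elements, of a set with at most $EQ$ elements, where

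$$Q=(\lfloor T_2/\tau\rfloor+1)\,|\mathcal D|\le(L_0/\sigma)^C .$$

There are at most $(eQ)^E$ such subsets. Therefore

$$\log_2|Z|\le\log_2J+E\log_2(eQ)\le C\,\Sigma\,\sigma^{-2-\delta/m}\log(1/\sigma)\log(L_0/\sigma).$$

Since $\delta/m<\varepsilon$ and $\Sigma=2L^\delta/L_0$, this gives (3). Theorem 1 is proved. ∎

## V. Random noise and the limits of erasure

We return to the original clock.

*Proof of Theorem 2.* Take an initial state in $\mathcal B$. Let $U$ be the $(\sigma/2)$-trajectory constructed above, continued without noise after time $T$, and put $F=N(u)\mathbf e+\xi$. We first shadow $U$ by a trajectory $U'$, with the same initial state, whose noise $\xi'$ is constant on pixels.

Assume $g\le1$. Until the first grid time after $t=1$, take $\xi'=0$, so that $U'=U$. On each later pixel $\Pi$, with initial time $t_\Pi$ and spatial center $x_\Pi$, take

$$\xi'=\bar F_\Pi-N\big(u'(t_\Pi,x_\Pi)\big)\mathbf e,$$

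where $\bar F_\Pi$ is the mean of $F$ over $\Pi$. Then $U'-U$ is the space-time convolution of $G$ with the function that equals

$$\big(N(u')-N(u'(t_\Pi,x_\Pi))\big)\mathbf e+(\bar F_\Pi-F) \tag{13}$$

on each such pixel. Extended by zero to negative times, $G$ belongs to $L^1(\mathbb R^{1+\delta})$, by (6).

As long as $|\xi'|\le1$, Lemma 1 and Duhamel's formula give $u$ and $u'$ a modulus of continuity on $\{t\ge1\}$ that is independent of $L$. The first term of (13) is then $o(1)$ as $g\to0$. The second term is bounded and has mean zero on each pixel. Its convolution with $G$ is therefore at most

$$C\sup_{|y|\le Cg}\|G(\cdot+y)-G\|_{L^1(\mathbb R^{1+\delta})}=o(1).$$

Thus $\|U'-U\|=o(1)$, uniformly in $L$, in time and in the initial state. On the next layer of pixels it follows that $|\xi'|\le\sigma/2+o(1)$. By induction on the layers, for $g\le g_0(\sigma,\rho)$ we have $|\xi'|\le3\sigma/4$ and $\|U'(T)-U(T)\|\le\rho/2$.

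By Gronwall's inequality, there is $\zeta\in(0,\sigma/4]$, independent of the initial state, such that every noise within $\zeta$ of $\xi'$ leads to within $\rho$ of $Z$ at time $T$. Only finitely many pixels are involved. This event therefore has a probability bounded below by a positive number, uniformly on $\mathcal B$.

Every trajectory eventually stays in $\mathcal B$. Divide time into successive windows of length $g\lceil T/g\rceil$, on which the noises are independent. The conditional Borel–Cantelli lemma gives infinitely many visits. ∎

*Proof of the Proposition.* Let $U_\pm$ be the two stable homogeneous states, and put $\rho=\|U_+-U_-\|/5$. Their linearized semigroups decay exponentially in the supremum norm on $\mathbb R^\delta$. So there is $\sigma_0>0$, independent of $L$, such that $\sigma_0$-trajectories starting from $U_\pm$ stay within $\rho$ of $U_\pm$ forever. This already gives $I\ge1$.

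Suppose a state of $\mathcal B$ equals $U_\pm$ on the ball of radius $r$ about $y$. Compare its trajectory with the one starting from $U_\pm$ under the same noise. By (6) and Gronwall's inequality with the weight $e^{-\alpha\operatorname{dist}(\cdot,y)}$, they differ at $(t,y)$ by at most $Ce^{Ct-\alpha r}$. This is at most $\rho$ when $r$ is a large constant times $t$.

Place $\lfloor L/(3r)\rfloor^\delta$ such balls on a grid, choose their signs freely, and interpolate between them by convex combinations of $U_\pm$. Every sign can be read at time $t$. Hence $I\ge\max(1,\lfloor L/(3r)\rfloor^\delta)$, which is the claim. ∎

Continuous translation invariance cannot be dropped from Theorem 1. Discretize (1) by finite differences, with $\mu=1$ and $\eta=0$. Take the grid so coarse that the coupling terms are at most $1/10$ when all $|u_i|\le3/2$. The function $u-u^3$ equals $3/8$ at $u=1/2$ and $-15/8$ at $u=3/2$. Under noise of amplitude $1/10$, each site therefore stays in whichever of the intervals $\pm[1/2,3/2]$ it starts in. This lattice system is still a gradient flow, and it keeps one bit per site forever. It is an instance of the familiar multistability of weakly coupled units [22].

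## VI. Conclusion

For the media considered here, the number of stable states does not measure how much information resists bounded noise. At every positive amplitude, the guaranteed density decays at least as fast as $t^{-1}\log t$ until it reaches the area bound (5). A self-organized cellular substrate does not prevent this, because it can be carried along with the message. An externally imposed lattice can prevent it.

These results are compatible with the simulation in [1], which follows one typical noise realization in a finite sample for a finite time. Theorem 1 concerns the worst case, and the waiting time in Theorem 2 may be extremely long.

Three questions remain open. For $\delta\ge2$ there is a gap between the upper bound $t^{-1}\log t$ and the lower bound $t^{-\delta}$. We do not know the optimal power of $\sigma$. Finally, the proof needs a Lyapunov function, so it does not cover (2) with $|c|>\gamma^2$, where the medium might spend energy of its own to protect a message.
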